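\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Curve summands and the Prym--Schottky Problem]{Curve summands in codimension two and the Schottky Problem for Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g\geq 5$ with $\dim\Sing(\Theta)\leq g-6$.
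We show that if $\Theta$ contains the sum of a curve $C$ and a codimension three subvariety $Y$, both geometrically non-degenerate, then $(A,\Theta)$ lies in the closure of the Prym locus.
Nothing is assumed about the degrees, singularities or symmetries of $C$ and $Y$; we prove that both are symmetric and have twice the minimal class.
As applications, we characterize Prym varieties by the dimension of theta duals and obtain theta divisors on which no divisor is dominated by a product of curves.
\end{abstract}

\maketitle

\section{Introduction}

Schreieder \cite{schreieder} proved that an indecomposable ppav (principally polarized abelian variety) $(A,\Theta)$ is a Jacobian as soon as $\Theta$ has a curve summand.
Curve summands have since been used in the proofs of the generic vanishing conjecture \cite{kmps} and of the $\Gamma_{00}$ conjecture \cite{grushevsky-shatsila}.
Here we treat the next case, in which only a divisor on $\Theta$ has a curve summand. It leads from Jacobians to Prym varieties.

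We denote by $\mathcal P_g$ the closure, in the moduli space of $g$-dimensional ppavs, of the locus of Prym varieties of \'etale double covers of smooth curves.

\subsection{Sums of codimension two}
The Prym variety $(P,\Xi)$ of an \'etale double cover of a non-hyperelliptic curve of genus $g+1$ contains the Abel--Prym curve and Welters' Brill--Noether locus $V^2$ of dimension $g-3$.
After translation, their sum is a divisor on $\Xi$; see \cite{clv,lahoz-naranjo}.
For a general cover and $g\geq 6$, one has $\dim\Sing(\Xi)=g-6$; see \cite{welters2,debarre2}.
Our main result is a converse.

\begin{theorem}\label{thm:main}
Let $(A,\Theta)$ be a ppav of dimension $g\geq 5$ with $\dim\Sing(\Theta)\leq g-6$.
Let $C,Y\subseteq A$ be geometrically non-degenerate subvarieties of dimensions $1$ and $g-3$ with
\[
C+Y\subseteq\Theta .
\]
Then $(A,\Theta)\in\mathcal P_g$. Moreover:
\begin{enumerate}
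\item $C$ and $Y$ are translates of symmetric subvarieties, the addition map $C\times Y\to C+Y$ is birational, and
\[
[C]=2\cdot\frac{[\Theta]^{g-1}}{(g-1)!},\qquad [Y]=2\cdot\frac{[\Theta]^{3}}{3!} .
\]
\item Let $\sigma$ be the resulting involution of the normalization $\tC$ of $C$.
If $\sigma$ has at most two fixed points, then $(A,\Theta)$ is the Prym variety of $(\tC,\sigma)$ and $C$ is a translate of the Abel--Prym curve.
If $\sigma$ has no fixed point, then $Y$ is a translate of $V^2$.
\end{enumerate}
\end{theorem}

Non-degeneracy, recalled in Section \ref{sec:nondeg}, is automatic if $A$ is simple.
We prove the theorem and its corollaries under the weaker assumption
\begin{equation}\label{eq:star}
\dim\Sing(\Theta)\leq g-5\quad\text{and}\quad H^3(A,\R)\to H^3(\Theta\setminus\Sing(\Theta),\R)\ \text{is onto}. \tag{$\ast$}
\end{equation}
Unlike in \cite{schreieder}, a condition on the singularities thus remains, and neither half of \eqref{eq:star} can be omitted.
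On a Jacobian, we may take $Y=W_{g-3}$ and any generating curve $C\subseteq W_2$.
On the intermediate Jacobian of a smooth cubic threefold, $g=5$ and $\Theta=F-F$ has one singular point, where $F$ is the Fano surface; we may take $Y=-F$ and any generating curve $C\subseteq F$.
Assertion (1) fails in both cases.
These ppavs do lie in $\mathcal P_g$, and we leave open whether that part of the conclusion holds without \eqref{eq:star}.

\subsection{Detecting Prym varieties via theta duals}
The known characterizations of Prym varieties by Debarre \cite{debarre1} and Grushevsky--Krichever \cite{grushevsky-krichever} start from quadrisecant planes of the Kummer variety, and Welters' classification \cite{welters3} starts from a curve of twice the minimal class.
Theorem \ref{thm:main} gives a criterion that involves only dimensions.
The theta dual of $Z\subseteq A$ is the set $\mathcal V(Z)=\{a\in A\mid Z\subseteq\Theta+a\}$; see \cite{pareschi-popa}.
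Casalaina-Martin--Lahoz--Viviani \cite{clv} and Lahoz--Naranjo \cite{lahoz-naranjo} showed that the Abel--Prym curve and $V^2$ are theta dual to each other.

\begin{corollary}\label{cor:prym}
Let $(A,\Theta)$ be a simple ppav of dimension $g\geq 5$ with $\dim\Sing(\Theta)\leq g-6$. The following are equivalent:
\begin{enumerate}
\item $(A,\Theta)\in\mathcal P_g$;
\item some curve $C\subseteq A$ satisfies $\dim\mathcal V(C)\geq g-3$;
\item some subvariety of codimension three lies in infinitely many translates of $\Theta$;
\item some prime divisor on $\Theta$ is rationally dominated by the product of a curve and a variety of dimension $g-3$.
\end{enumerate}
\end{corollary}

\subsection{The DPC Problem for divisors on theta divisors}
By \cite{schreieder}, an irreducible theta divisor is DPC (rationally dominated by a product of curves) only in the Jacobian case.
We can go one dimension lower.

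\begin{corollary}\label{cor:DPC}
Let $(A,\Theta)$ be as in Corollary \ref{cor:prym}. Then no prime divisor on $\Theta$ is DPC.
\end{corollary}

\subsection{Method of proofs}
The main difficulty is to produce the involution.
As in the work of Welters \cite{welters1} and Schreieder \cite{schreieder}, we compare $Y$ with its mirror image.
In their situation both are divisors on $\Theta$, and the comparison uses linear equivalence.
We study instead the Segre classes of
\[
\{(p,q,y,y')\in \tC\times \tC\times Y\times Y\mid p+q+y+y'=0\}.
\]
They are invariant under the exchange of $p$ and $q$, and they can be computed in part by intersection theory on the smooth locus of $\Theta$.
We show that these two facts are incompatible unless $C$ and $Y$ are symmetric.

Symmetry bounds the canonical class of $Y$ from above, and a parity argument shows that it equals $2\Theta$.
Linkage then yields the quadrisecant identity that Fay \cite{fay} and Beauville--Debarre \cite{beauville-debarre} found on Prym varieties; the use of Koszul complexes at this point follows \cite{beauville-debarre}.
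The theorem of Grushevsky--Krichever is needed only if $\sigma$ has more than two fixed points.

\subsection{Conventions}
The ground field is $\mathbb C$. Subvarieties are closed, reduced and irreducible, and $\dim\emptyset=-\infty$. Cohomology has real coefficients.

We translate $\Theta$ so that $\Theta=-\Theta$, and put $\theta=[\Theta]$, $U=\Theta\setminus\Sing(\Theta)$ and $V=T_{A,0}$.
Let $\vartheta$ be a theta function for $\Theta$.
We write $\vartheta_a(x)=\vartheta(x+a)$ and denote its divisor by $\Theta^a$; lifts of points to $V$ are understood.
For $x\in\Theta$, the differential $d\vartheta(x)$ is an element of $V^\ast$.
The normalization of $C$ is $\gamma:\tC\to A$, and in sums we abbreviate $\gamma(p)$ by $p$.

From here to the end of Section \ref{sec:proof}, we assume that $g\geq 5$, that \eqref{eq:star} holds, and that $C$ and $Y$ are as in Theorem \ref{thm:main}.
In particular, $\Theta$ is irreducible and $(A,\Theta)$ is not a Jacobian.

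\section{Non-degenerate subvarieties}\label{sec:nondeg}

A $d$-dimensional subvariety of $A$ is geometrically non-degenerate if every nonzero decomposable holomorphic $d$-form has nonzero restriction to it \cite{ran}.
It follows that $C$ and $Y$ generate $A$, so the vectors $\gamma'(p)$ span $V$.
It also follows that no nonzero constant vector field is tangent to $Y$, so $Y$ has finite stabilizer.

For $y\in Y$ and $p\in\tC$, differentiating $\vartheta(y+p)=0$ shows that $d\vartheta_p(y)$ is conormal to $Y$ and vanishes on $\gamma'(p)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $z+C-C\subseteq\Theta$, for instance if $z-C\subseteq Y$, then $z\in\Sing(\Theta)$.
\item If $y\in Y$ and $y+C\not\subseteq\Sing(\Theta)$, then $Y$ is a local complete intersection at $y$.
\item There is a finite subset of $A$ which contains $p-q$ whenever $p,q\in C$ and $d\vartheta_p\wedge d\vartheta_q$ vanishes identically on $Y$.
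\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $d\vartheta(z)$ vanishes on all $\gamma'(p)$, hence is zero.

In (2), suppose that the covectors $d\vartheta_p(y)$ span only a line. This line annihilates $\gamma'(p)$ for general $p$, which is impossible.
So two of them are independent, and near $y$ the variety $Y$ is a divisor on a smooth variety $\Theta^p\cap\Theta^q$.

In (3), $d\vartheta_p$ and $d\vartheta_q$ are nonzero outside a subset of codimension at least two in $Y$.
Their ratio therefore trivializes $\OO_A(\Theta^p-\Theta^q)$ on the normalization of $Y$.
As $Y$ generates $A$, only finitely many elements of $\Pic^0(A)$ become trivial there.
\end{proof}

Let $M$ be the scheme-theoretic fibre over $0$ of
\[
Z:=\tC\times\tC\times Y\times Y\longrightarrow A,\qquad (p,q,y,y')\longmapsto p+q+y+y' .
\]

\begin{proposition}\label{prop:M}
Let $M_0$ be a component of $M$ of dimension at least $g-2$.
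Then there are a curve $\Gamma\subseteq\tC\times\tC$ and a point $e\in A$ such that $p+q=e$ on $\Gamma$,
\[
C=e-C,\qquad Y=-e-Y,
\]
and $M_0=\Gamma\times Y$ in the coordinates $(p,q,y)$.
\end{proposition}

\begin{proof}
Suppose first that $M_0$ does not dominate $\tC\times\tC$.
Then it equals $\Gamma\times Y$ for a curve $\Gamma$, and $Y=-p-q-Y$ for $(p,q)\in\Gamma$.
Since $Y$ has finite stabilizer, $p+q$ is constant on $\Gamma$.
So $\Gamma$ dominates both factors, and the assertions follow.

It remains to exclude that $M_0$ dominates $\tC\times\tC$.
If the projection $(p,y):M_0\to\tC\times Y$ had positive-dimensional general fibres, then $z=-y-p$ would satisfy $z-C\subseteq Y$.
By Lemma \ref{lem:basic}, this would give $\dim M_0\leq\dim\Sing(\Theta)+2\leq g-3$.
So this projection is generically finite and dominant, and the same holds for $(q,y')$.
Near a general point of $M_0$, both pairs are thus local coordinates.
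We regard $q$ as a function of $(p,y)$.

If $q$ depends only on $y$, then $z=-y-q$ satisfies $z-C\subseteq Y$.
Hence $y'=z-p$ lies in $\Sing(\Theta)-C$. This is impossible because $y'$ is a general point of $Y$.

So $\partial q/\partial p\neq0$.
Differentiating $y+p=-y'-q$ on $M_0$ gives
\[
\gamma'(q)\in T_{Y,y}+\langle\gamma'(p)\rangle .
\]
We fix $y$ and differentiate this relation with respect to $p$.
It follows that the hyperplane
\[
H(y,p):=T_{Y,y}+\langle\gamma'(p),\gamma''(p)\rangle\subseteq V
\]
contains $\gamma'(q)$ and $\gamma''(q)$.
The curve traced by $\gamma'$ spans $\CP(V)$, so its tangent lines at two general points are skew.
The hyperplanes containing two such lines form a family of dimension $2+(g-5)=g-3$.
Hence the rational map $H:Y\times\tC\dashrightarrow\CP(V^\ast)$ has positive-dimensional general fibres.

A hyperplane contains $\gamma'(p)$ for only finitely many $p$.
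So for general $(y,p)$, there is a curve in $Y$ whose tangent lines all lie in $H(y,p)$.
Then $H(y,p)$ contains the tangent space of the nonzero abelian subvariety $B$ generated by that curve.
There are only countably many abelian subvarieties, so a single $B$ works for all $(y,p)$.
For fixed general $y$, the $H(y,p)$ correspond to the tangent lines of a plane curve which is not a line, so their intersection is $T_{Y,y}$.
Hence $T_{B,0}\subseteq T_{Y,y}$ for general $y$, contrary to the non-degeneracy of $Y$.
\end{proof}

\section{A consequence of the Lefschetz Theorem}\label{sec:lef}

\begin{lemma}\label{lem:lef}
Let $i\in\{2,3\}$. For any $g$-dimensional ppav with $\dim\Sing(\Theta)\leq g-3-i$, the restriction $H^i(A)\to H^i(U)$ is onto.
In particular, $\dim\Sing(\Theta)\leq g-6$ implies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Cut $\Theta$ by general very ample divisors down to a variety $T$ of dimension $i+1$.
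It is smooth and contained in $U$.
By the Lefschetz Theorem, $H^i(A)\to H^i(T)$ is bijective.
By its quasi-projective version \cite[II.1.2]{goresky-macpherson}, so is $H^i(U)\to H^i(T)$.
\end{proof}

We compute in $H^\ast(\tC\times\tC\times A)$, with coordinates $(p,q,x)$.
A class in $H^i(\tC)\otimes H^j(\tC)\otimes H^\ast(A)$ is said to have \emph{type} $(i,j)$ and \emph{level} $i+j$.
For $w\in H_1(A)$, let $\iota_w$ denote contraction on $H^\ast(A)=\bigwedge^\ast H^1(A)$.
Choose dual bases $w_k$ of $H_1(A)$ and $w_k^\ast$ of $H^1(A)$, and put
\[
D_p=\sum_k p^\ast(\gamma^\ast w_k^\ast)\cdot\iota_{w_k},\qquad D_q=\sum_k q^\ast(\gamma^\ast w_k^\ast)\cdot\iota_{w_k}.
\]
These are commuting derivations which raise the level by one.
The pullback of $\beta\in H^\ast(A)$ under $x-p+q$ is $e^{D_q-D_p}\beta$, and similarly for $x-p$ and $x+q$.
Since $C$ generates $A$, the map $\gamma^\ast:H^1(A)\to H^1(\tC)$ is injective, and the cup product is non-degenerate on its image.

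Consider the subvarieties
\[
\mathcal Y=\{(p,x)\mid x-p\in Y\},\qquad \mathcal Y'=\{(q,x)\mid -x-q\in Y\}
\]
of $\tC\times\Theta$.
Their classes on $\tC\times A$ are $e^{-D_p}[Y]$ and $e^{D_q}[Y]$.
We write $[\mathcal Y]_U$ and $[\mathcal Y']_U$ for their classes in $H^4(\tC\times U)$.

\begin{lemma}\label{lem:kunneth}
There are unique classes $\alpha,\alpha'\in H^4(\tC\times A)$ without level zero part such that
\[
e^{-D_p}[Y]=[Y]+\theta\alpha,\qquad e^{D_q}[Y]=[Y]+\theta\alpha' .
\]
If a cycle on $\tC\times\tC\times\Theta$ has class $[\mathcal Y]_U\cdot[\mathcal Y']_U$ over $U$, then up to a term of level zero its class on $\tC\times\tC\times A$ is
\[
[Y](\alpha+\alpha')+\theta\alpha\alpha' .
\]
If a cycle on $\tC\times\Theta$ has class $[\mathcal Y]_U^2$ over $U$, then up to a term of level zero its class on $\tC\times A$ is $2[Y]\alpha+\theta\alpha^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:star} and Lemma \ref{lem:lef}, the parts of positive level of $[\mathcal Y]_U$ and $[\mathcal Y']_U$ are restrictions of classes $\alpha$ and $\alpha'$ on $\tC\times A$.
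The restriction from $H_k(\Theta)$ to the Borel--Moore homology of $U$ is injective for $k>2g-10$, because $\dim\Sing(\Theta)\leq g-5$.
So the part of positive level of the homology class of $\mathcal Y$ is $\alpha\cap[\tC\times\Theta]$.
Pushing forward gives the first formula, and the second follows in the same way.
Uniqueness follows from the Hard Lefschetz Theorem.

For the two products, the K\"unneth components of level $l$ involve $H_{2g-10+l}(\Theta)$.
For $l>0$ they can therefore be computed over $U$.
There, each term is the cap product of a component of $\alpha$ or $\alpha'$ with a component of the class of $\mathcal Y$ or $\mathcal Y'$.
The projection formula gives the result.
\end{proof}

We also need some linear algebra.

\begin{lemma}\label{lem:linalg}
\begin{enumerate}
\item If $\nu\in H^6(A)$ and $\iota_w\nu\in\theta\cdot H^3(A)$ for all $w$, then $\nu\in\theta^2\cdot H^2(A)$.
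\item If $\nu\in H^{2k}(A)$ and $\tau\in H^{2k+2}(A)$ satisfy $\iota_w\tau=\iota_w\theta\cdot\nu$ for all $w$, then $\tau=c\,\theta^{k+1}$ and $\nu=(k+1)c\,\theta^k$ for some $c\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\sum e_if_i$ in a symplectic basis of $H^1(A)$, and let $P^r\subseteq H^r(A)$ be the primitive part.
In a fixed degree, the nonzero Lefschetz summands $\theta^jP^r$ are pairwise non-isomorphic irreducible representations of $\Sp_{2g}$.
So every invariant subspace is a sum of some of them.

The condition in (1) defines an invariant subspace.
It contains neither $e_1\cdots e_6$ (if $g\geq 6$) nor $\theta e_1\cdots e_4$, since suitable contractions of these are nonzero primitive classes.
This proves (1).

In (2), applying $\sum w_l^\ast\iota_{w_l}$ to $\tau$ gives $(k+1)\tau=\theta\nu$.
Hence
\[
k\,\iota_w\theta\cdot\nu=\theta\cdot\iota_w\nu\quad\text{for all } w,
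\]
which is again an invariant linear condition on $\nu$.
Consider $\nu=\theta^je_1\cdots e_r\neq0$ with $r>0$, and let $w$ be dual to $e_1$.
The terms containing $e_1f_1$ on the two sides are $-k$ times and $1$ times the same nonzero class.
So the condition fails on $\theta^jP^r$ for $r>0$, and $\nu$ is a multiple of $\theta^k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:sym}
We have $[Y]=\mu\theta^3$ for some $\mu>0$, and $M$ has a component of dimension $g-2$.
\end{proposition}

\begin{proof}
We embed $M$ into $\tC\times\tC\times\Theta$ by $x=y+p=-y'-q$.
Let $s_i$ be the $i$-dimensional part of the Segre class $s(M,Z)$; we use the same symbol for its class on $\tC\times\tC\times A$.
By Proposition \ref{prop:M}, $s_i=0$ for $i>g-2$, and all components of $s_{g-2}$ have level at least two.
Put
\[
n:=s_{g-3}-\theta s_{g-2},\qquad \theta':=e^{D_q-D_p}\theta .
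\]

\textbf{Step 1.} There is a number $b$ such that
\begin{equation}\label{eq:n}
n=6b\,\theta^5+[Y](\alpha+\alpha')+\theta\alpha\alpha',
\end{equation}
and such that $\rho:=n-b\sum_{i=0}^5\theta^i\theta'^{\,5-i}$ satisfies
\begin{equation}\label{eq:key}
(\theta'-\theta)(\rho-\theta's_{g-2})=0 .
\end{equation}

The scheme $M$ is the preimage of the diagonal under the map
\[
Z\longrightarrow\Theta\times\Theta\subseteq A\times A,\qquad (p,q,y,y')\longmapsto(y+p,-y'-q).
\]
We apply \cite[Prop.\ 6.1(a)]{fulton} twice.
For the diagonal of $A$, whose normal bundle is trivial, it gives
\[
s_{g-4}=([Y]+\theta\alpha)([Y]+\theta\alpha').
\]
For the diagonal of $U$, whose normal bundle has Chern class $(1+\theta)^{-1}$, it shows that $n$ restricts to $[\mathcal Y]_U\cdot[\mathcal Y']_U$ over $U$.
By Lemma \ref{lem:kunneth},
\[
n=n_0+[Y](\alpha+\alpha')+\theta\alpha\alpha'\quad\text{with } n_0\in H^{10}(A).
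\]
Consequently,
\[
\tau:=s_{g-4}-\theta n=s_{g-4}-\theta s_{g-3}+\theta^2s_{g-2}
\]
has level zero, that is, $\tau\in H^{12}(A)$.

Exchanging $p$ and $q$ is an automorphism of the pair $(Z,M)$, so it fixes each $s_i$.
On $M$ it is induced by the involution $(p,q,x)\mapsto(q,p,x-p+q)$ of $\tC\times\tC\times A$.
Applying this involution to $\tau$, we find
\[
e^{D_q-D_p}\tau=s_{g-4}-\theta's_{g-3}+\theta'^{\,2}s_{g-2},
\]
and therefore
\begin{equation}\label{eq:tau}
\tau-e^{D_q-D_p}\tau=(\theta'-\theta)(n-\theta's_{g-2}).
\end{equation}
In type $(0,1)$ this reads $-D_q\tau=D_q\theta\cdot n_0$.
By Lemma \ref{lem:linalg}, $\tau=-b\theta^6$ and $n_0=6b\theta^5$ for some $b$.
This proves \eqref{eq:n}.
The left hand side of \eqref{eq:tau} is then $b(\theta'^{\,6}-\theta^6)$, which proves \eqref{eq:key}.

\medskip
\textbf{Step 2.} We have $[Y]=\mu\theta^3$ with $\mu>0$ and $\mu^2=5b$.

By Lemmas \ref{lem:kunneth} and \ref{lem:linalg}, $[Y]=\theta^2\beta$ with $\beta\in H^2(A)$.
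By the Hard Lefschetz Theorem, $\beta$ has Hodge type $(1,1)$.
In suitable linear coordinates on $V$,
\[
\theta=\sum_i\omega_i,\qquad \beta=\sum_i\lambda_i\omega_i,\qquad \omega_i=\tfrac{\sqrt{-1}}{2}\,dz_i\wedge d\bar z_i .
\]
For a set $K$ of indices, put $\lambda_K=\sum_{k\in K}\lambda_k$.
If $|K|=3$, then
\[
2\lambda_K=\int_Y\prod_{i\notin K}\omega_i>0,
\]
because $Y$ is geometrically non-degenerate.

The level one part of $\alpha+\alpha'$ is $2\beta\,(D_q-D_p)\theta+\theta\,(D_q-D_p)\beta$.
So $\rho$ has no level zero part, and its level one part is
\[
\sum_iR_i\cdot(D_q-D_p)\omega_i,\qquad R_i:=2\theta^2\beta^2+\lambda_i\theta^3\beta-15b\,\theta^4 .
\]
The class $s_{g-2}$ contributes to \eqref{eq:key} only in level at least three.
The part of type $(1,1)$ of \eqref{eq:key} is therefore
\[
\sum_{i,j}(R_i+R_j)\cdot D_p\omega_i\cdot D_q\omega_j=0 .
\]
As $\gamma^\ast$ is injective on $H^1(A)$, each summand vanishes.
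For $i=j$ this says $R_i\omega_i=0$.

Let $J$ be a set of four indices with $i\notin J$.
The coefficient of $\omega_i\prod_{j\in J}\omega_j$ in $R_i\omega_i$ gives
\begin{equation}\label{eq:lambda}
8\sum_{j,k\in J,\ j<k}\lambda_j\lambda_k+6\lambda_i\lambda_J=360\,b .
\end{equation}
Given $i\neq j$, choose a set $K$ of three other indices.
Subtracting \eqref{eq:lambda} for $(j,K\cup\{i\})$ from \eqref{eq:lambda} for $(i,K\cup\{j\})$ yields $2(\lambda_j-\lambda_i)\lambda_K=0$.
So all $\lambda_i$ are equal to one number $\mu>0$, and \eqref{eq:lambda} becomes $72\mu^2=360\,b$.

\medskip
\textbf{Step 3.} We have $s_{g-2}\neq0$.

Put
\[
\delta=e^{-D_p}\theta-\theta,\qquad \delta'=e^{D_q}\theta-\theta,\qquad \pi=D_pD_q\theta .
\]
Then $\theta'-\theta=\delta+\delta'-\pi$.
Moreover, $\delta^3=\delta'^{\,3}=0$ because $\tC$ is a curve.
Since $e^{-D_p}[Y]=\mu(\theta+\delta)^3$, and similarly for $q$, we have
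\begin{equation}\label{eq:alpha}
\alpha=3\mu(\theta\delta+\delta^2),\qquad \alpha'=3\mu(\theta\delta'+\delta'^{\,2}).
\end{equation}
Using \eqref{eq:n} and $\mu^2=5b$, we obtain, modulo terms of level at least three,
\begin{align*}
n&\equiv b\left(6\theta^5+15\theta^4(\delta+\delta')+\theta^3(15\delta^2+45\delta\delta'+15\delta'^{\,2})\right),\\
\sum_{i=0}^5\theta^i\theta'^{\,5-i}&\equiv 6\theta^5+15\theta^4(\delta+\delta'-\pi)+20\,\theta^3(\delta+\delta')^2 .
\end{align*}
Hence
\[
\rho\equiv 15b\,\theta^4\pi-5b\,\theta^3(\delta^2-\delta\delta'+\delta'^{\,2}).
\]
Now $(\delta+\delta')(\delta^2-\delta\delta'+\delta'^{\,2})=\delta^3+\delta'^{\,3}=0$.
So the part of type $(1,2)$ of $(\theta'-\theta)\rho$ is
\[
15b\,\theta^4\cdot\pi\cdot D_q\theta .
\]
The class $\pi\cdot D_q\theta\in H^1(\tC)\otimes H^2(\tC)\otimes H^1(A)$ is nonzero, since both $\theta$ and the cup product on $\gamma^\ast H^1(A)$ are non-degenerate.
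Multiplication by $\theta^4$ is injective on $H^1(A)$, and $b>0$.
Thus $(\theta'-\theta)\rho\neq0$, and \eqref{eq:key} forces $s_{g-2}\neq0$.
\end{proof}

By Propositions \ref{prop:M} and \ref{prop:sym}, $C=e-C$ and $Y=-e-Y$ for some $e\in A$.
Choose $e_0$ with $2e_0=e$, and replace $(C,Y)$ by $(C-e_0,Y+e_0)$.
From now on,
\[
C=-C,\qquad Y=-Y,
\]
and $\sigma$ is the involution of $\tC$ with $\gamma\circ\sigma=-\gamma$.
Let $\omega_Y=\mathcal Ext^3(\OO_Y,\OO_A)$ be the dualizing sheaf of $Y$.

\begin{proposition}\label{prop:omega}
We have $[Y]=\theta^3/3$, and $\omega_Y(-2\Theta)$ has a nonzero global section.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}, $Y$ is a local complete intersection outside a subset of codimension at least two.
Let $N$ be its normal bundle on that open set, so that $\det N=\omega_Y$ there.
We extend $c_1(N)$ and $c_2(N)$ to cycle classes on $Y$, and denote their images by $\kappa_1\in H^8(A)$ and $\kappa_2\in H^{10}(A)$.

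\medskip
\textbf{Step 1.} We have $\kappa_1=\frac32\mu(1+\mu)\,\theta^4$.

By Lemma \ref{lem:basic}, $\mathcal Y\cong\tC\times Y$ is a local complete intersection over $U$.
Its normal bundle in $\tC\times U$ is the kernel of a surjection $N\to\OO(\Theta)$.
By the self-intersection formula, the cycle class $c_2(N)-\theta c_1(N)+\theta^2$ on $\mathcal Y$ restricts to $[\mathcal Y]_U^2$.
Lemma \ref{lem:kunneth} and \eqref{eq:alpha} show that, up to a term of level zero,
\begin{equation}\label{eq:self}
e^{-D_p}\kappa_2-\theta\, e^{-D_p}\kappa_1+\mu\theta^2(\theta+\delta)^3=\mu^2(6\theta^4\delta+15\theta^3\delta^2).
\end{equation}
In level one this says that, for all $w$,
\[
\iota_w(\kappa_2-\theta\kappa_1)=\iota_w\theta\cdot\left((6\mu^2-3\mu)\theta^4-\kappa_1\right).
\]
By Lemma \ref{lem:linalg}, $\kappa_1=k_1\theta^4$ and $\kappa_2=k_2\theta^5$ for some numbers $k_1$ and $k_2$.

The class $\theta^4\delta$ has a nonzero part of level one.
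The class $\theta^3\delta^2=\theta^3(D_p\theta)^2$ has level two, and it is nonzero by the non-degeneracy of the cup product and the Hard Lefschetz Theorem.
We may thus compare their coefficients in \eqref{eq:self}:
\[
5k_2-4k_1+3\mu=6\mu^2,\qquad 10k_2-6k_1+3\mu=15\mu^2 .
\]
This gives $2k_1=3\mu+3\mu^2$.

\medskip
\textbf{Step 2.} The number $m:=6\mu$ is an even positive integer.

The classes $\theta^k/k!$ are indivisible in $H^\ast(A,\Z)$, so $m$ is an integer.
Chern characters on a torus are integral.
By Grothendieck--Riemann--Roch, applied where $Y$ is a local complete intersection,
\[
\ch_4(\OO_Y)=-\frac{\kappa_1}{2}=-\frac{m(m+6)}{2}\cdot\frac{\theta^4}{4!}.
\]
Hence $m$ is even.

\medskip
\textbf{Step 3.} Let $p\in\tC$ be general and let $Y^\circ=\{y\in Y\mid y+p\in U\}$.
Then the line bundle $\omega_Y^{-1}(2\Theta)$ has a nonzero section on $Y^\circ$.

Let $q_\epsilon$ parametrize a neighbourhood of $q_0=\sigma(p)$ in $\tC$, with $\epsilon$ in a small disc $\Delta$.
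Put $a_\epsilon=p+q_\epsilon$.
Then $a_0=0$, and the derivative $v$ of $a_\epsilon$ at $0$ is a nonzero multiple of $\gamma'(p)$.
Since $C=-C$, both $Y$ and $Y-a_\epsilon$ lie in $\Theta^p\cap\Theta^{q_\epsilon}$.

Near a point of $Y^\circ$, the ideal of $Y$ has generators $\vartheta_p,f_1,f_2$.
We write
\[
\vartheta_{q_\epsilon}=h_0\vartheta_p+h_1f_1+h_2f_2,
\]
with $h_i$ holomorphic in $(x,\epsilon)$.
On $Y\times\Delta$ we have $f_i(y-a_\epsilon)=\epsilon\,u_i(y,\epsilon)$, where $u_i(y,0)=-df_i(v)$.
Evaluating the preceding equation at $y-a_\epsilon$ gives
\[
h_1(y-a_\epsilon,\epsilon)\,u_1+h_2(y-a_\epsilon,\epsilon)\,u_2=0 .
\]

We claim that the common zero set of $u_1$ and $u_2$ has codimension at least two in $Y\times\Delta$.
For $\epsilon=0$ it is nowhere dense in $Y$, because $d\vartheta_p(v)=0$ and $v$ is not tangent to $Y$.
For $\epsilon\neq0$ it lies in $Y\cap(Y+a_\epsilon)$, which is isomorphic to the fibre of $M$ over $(p,q_\epsilon)$.
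By Proposition \ref{prop:M}, the general fibre of $M\to\tC\times\tC$ has dimension at most $g-5$.
Since $p$ is general, the claim follows after shrinking $\Delta$.

As $Y^\circ\times\Delta$ is Cohen--Macaulay, every relation between $u_1$ and $u_2$ is locally a multiple of the Koszul relation.
So $(h_1,h_2)=\phi\cdot(-u_2,u_1)$ with $\phi$ holomorphic.
Setting $\epsilon=0$, we get
\[
d\vartheta_p\wedge d\vartheta_{-p}=\iota_v(\phi\cdot d\vartheta_p\wedge df_1\wedge df_2)
\]
in $\bigwedge^2N^\ast\otimes\OO(\Theta^p+\Theta^{-p})$.
The contraction $\iota_v:\bigwedge^3N^\ast\to\bigwedge^2N^\ast$ is an injective map of sheaves, and $\Theta^p+\Theta^{-p}\sim2\Theta$.
Hence $d\vartheta_p\wedge d\vartheta_{-p}=\iota_v\Phi$ for a unique regular section $\Phi$ of $\omega_Y^{-1}(2\Theta)$ on $Y^\circ$.
It is nonzero by Lemma \ref{lem:basic}(3), since $p$ is general.

\medskip
\textbf{Step 4.} Conclusion.

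The complement of $Y^\circ$ has codimension at least two in $Y$.
By Step 1, the closure of the divisor of $\Phi$ is an effective cycle of class
\[
2\theta[Y]-\kappa_1=\tfrac12\,\mu(1-3\mu)\,\theta^4 .
\]
So $m\leq2$, and Step 2 gives $m=2$.
The displayed class is then zero, so $\Phi$ has no zeros.
Its inverse extends to $Y$ because $\omega_Y$ satisfies Serre's condition $S_2$.
\end{proof}

For general $y\in Y$, the covectors $d\vartheta_p(y)$ with $p\in C$ span the three-dimensional conormal space of $Y$.
Otherwise, by Lemma \ref{lem:basic}(3), they would span a plane with basis $d\vartheta_p(y),d\vartheta_{-p}(y)$ for general $p$.
That plane would annihilate all $\gamma'(p)$, which is impossible.

Fix a smooth point $y_0\in Y$ with this spanning property and with $y_0\notin\Sing(\Theta)-C$.
Taking determinants in the conormal space at $y_0$, we define
\[
G(p,q,r):=\frac{\det\left(d\vartheta_p(y_0),d\vartheta_q(y_0),d\vartheta_r(y_0)\right)}{\vartheta(y_0+p+q+r)} .
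\]
By Lemma \ref{lem:basic}(1) and $C=-C$, the denominator does not vanish identically in $(p,q)$ for any fixed $r$.
So $G$ is a nonzero meromorphic section of a line bundle on $\tC^3$, alternating in its arguments.
We regard it as a function on the universal cover.

\begin{proposition}\label{prop:quad}
For $p,q,r,s\in\tC$, we have the meromorphic identity
\begin{multline}\label{eq:quad}
G(p,q,r)\,\vartheta_s\vartheta_{p+q+r}=G(s,q,r)\,\vartheta_p\vartheta_{q+r+s}\\
+G(p,s,r)\,\vartheta_q\vartheta_{p+r+s}+G(p,q,s)\,\vartheta_r\vartheta_{p+q+s}.
\end{multline}
The poles of $G$ are at most simple, and they lie on the three divisors where two of its arguments are conjugate under $\sigma$.
\end{proposition}

\begin{proof}
Let $p,q,r,s$ be general and consider the scheme $T=\Theta^p\cap\Theta^q\cap\Theta^r$, which contains $Y$.
It has codimension three.
Otherwise, some component $W$ of $\Theta^p\cap\Theta^q$ would satisfy $C+W=\Theta$, and $(A,\Theta)$ would be a Jacobian by \cite[Thm.\ 1]{schreieder}.

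By duality, the annihilator of $\mathcal I_Y$ in $\OO_T$ is
\[
\mathcal Hom(\OO_Y,\OO_T)\cong\omega_Y(-\Theta^p-\Theta^q-\Theta^r)\cong\omega_Y(-2\Theta-\Theta^{p+q+r}).
\]
Proposition \ref{prop:omega} thus yields a nonzero section of $\OO_T(\Theta^{p+q+r})$ which annihilates $\mathcal I_Y$.

Let $K_3\to K_2\to K_1$ be the Koszul resolution of $\mathcal I_T$.
After twisting by $\Theta^{p+q+r}$, the term $K_1$ is a sum of nontrivial elements of $\Pic^0(A)$, while $K_2$ and $K_3$ are sums of anti-ample line bundles.
So $H^1(\mathcal I_T(\Theta^{p+q+r}))=0$, and our section is a multiple of $\vartheta_{p+q+r}$.
As $\vartheta_s$ vanishes on $Y$, the product $\vartheta_s\vartheta_{p+q+r}$ vanishes on the scheme $T$.

After twisting by $\Theta^s+\Theta^{p+q+r}$, the term $K_2$ is a sum of nontrivial elements of $\Pic^0(A)$, and $K_3$ is anti-ample.
So $\vartheta_s\vartheta_{p+q+r}$ lifts to a section of the twist of $K_1$. That is,
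\[
\vartheta_s\vartheta_{p+q+r}=c_1\vartheta_p\vartheta_{q+r+s}+c_2\vartheta_q\vartheta_{p+r+s}+c_3\vartheta_r\vartheta_{p+q+s}
\]
with constants $c_i$.
Differentiating at $y_0$ and applying Cramer's rule determines the $c_i$ and gives \eqref{eq:quad}.

Let $\Pi\subseteq\tC^3$ be a component of the polar divisor of $G$.
The left hand side of \eqref{eq:quad} has a pole along $\Pi\times\tC$.
So does one of the terms on the right, say the first.
Then $\Pi=\tC\times\Gamma$ for a curve $\Gamma$ in the coordinates $(q,r)$.
By our observation on the denominator of $G$, neither $q$ nor $r$ is constant on $\Gamma$.
The last two terms of \eqref{eq:quad} therefore have no pole along $\Pi\times\tC$.

It follows that $\vartheta_s\vartheta_{p+q+r}$ and $\vartheta_p\vartheta_{q+r+s}$ are proportional for general $p$, $s$ and $(q,r)\in\Gamma$.
Since $\Theta$ is irreducible with trivial stabilizer, $q+r=0$, and so $\Gamma$ is the graph of $\sigma$.
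The denominator of $G$ vanishes to order one along $\tC\times\Gamma$, because $d\vartheta_p(y_0)(\gamma'(r))\neq0$ for general $p$ and $r$.
\end{proof}

We use the following result \cite[Thm.\ 1.1 and Cor.\ 1.2]{grushevsky-krichever}, in which $K:V\to\mathbb C^{2^g}$ is the vector of second order theta functions.

\begin{theorem}[Grushevsky--Krichever]\label{thm:GK}
Let $(A,\Theta)$ be an indecomposable ppav, and let $p,q,r,s\in V$ represent distinct points of $A\setminus A[2]$.
Split the eight vectors $K(\frac12(p\pm q\pm r\pm s))$ into two quadruples according to the parity of the number of minus signs.
If each quadruple satisfies a linear relation with nonzero coefficients, then $(A,\Theta)\in\mathcal P_g$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p,q,r,s\in C$ general.
By Riemann's addition formula, \eqref{eq:quad} is a linear relation with nonzero coefficients for the odd quadruple in Theorem \ref{thm:GK}.
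Since $C=-C$, we may replace $s$ by $-s$, which gives a relation for the even quadruple.
Hence $(A,\Theta)\in\mathcal P_g$.

For general $p$ and $q$, $G(p,q,\cdot)$ is a nonzero meromorphic section of the degree zero line bundle $\gamma^\ast\OO_A(\Theta-\Theta^{p+q})$.
It vanishes at $p$ and $q$. By Proposition \ref{prop:quad}, its only possible poles are simple ones at $\sigma(p)$ and $\sigma(q)$.
Therefore,
\[
\gamma^\ast\OO_A(\Theta-\Theta^{p+q})\cong\OO_{\tC}\left(p+q-\sigma(p)-\sigma(q)\right),
\]
where the sum on the right is a divisor on $\tC$.
The homomorphism
\[
u:A\longrightarrow J(\tC),\qquad a\longmapsto\gamma^\ast\OO_A(\Theta-\Theta^a)
\]
is the transpose of the surjection $\gamma_\ast:J(\tC)\to A$ with respect to the principal polarizations.
The above isomorphism shows that
\[
u\circ\gamma_\ast=1-\sigma .
\]
Since $\gamma_\ast\circ\sigma=-\gamma_\ast$, it follows that $\gamma_\ast\circ u=2$.
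Equivalently, $u$ pulls the principal polarization of $J(\tC)$ back to $2\theta$, and $[C]=2\theta^{g-1}/(g-1)!$; see \cite[Sec.\ 12.2]{birkenhake-lange}.

The image of $u$ is the Prym variety $P=\operatorname{im}(1-\sigma)$.
If $\sigma$ has at most two fixed points, the polarization induced on $P$ is twice a principal polarization $\Xi$ \cite[Sec.\ 12.3]{birkenhake-lange}.
Then $u:(A,\Theta)\to(P,\Xi)$ is an isomorphism, and it maps $C$ to a translate of the Abel--Prym curve.

Suppose that $\sigma$ has no fixed point.
The curve $\tC/\sigma$ is not hyperelliptic, since $P$ is neither a Jacobian nor a product.
So $\mathcal V(C)$ is a translate of $V^2$, which has pure dimension $g-3$ \cite{clv,lahoz-naranjo} and class $\theta^3/3$ \cite{deconcini-pragacz}.
It contains $-Y=Y$, which has the same class by Proposition \ref{prop:omega}. Hence the two coincide.

It remains to prove that $C\times Y\to C+Y$ is birational.
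As $C$ and $Y$ are symmetric, $M$ is isomorphic to the fibre square of $\tC\times Y\to C+Y$.
If this map is not birational, $M$ has a component of dimension at least $g-2$ other than the one given by the diagonal.
By Proposition \ref{prop:M}, there are then a point $e\neq0$ with $Y+e=Y$ and a curve $\Gamma\subseteq\tC\times\tC$ on which $q+r=e$.

The denominator of $G$ vanishes on $\tC\times\Gamma$.
By Proposition \ref{prop:quad}, so does the numerator.
Since the $d\vartheta_p(y_0)$ span the conormal space, we get $d\vartheta_q(y_0)\wedge d\vartheta_r(y_0)=0$ for all $(q,r)\in\Gamma$.
This holds for all $y_0$ in a dense open subset of $Y$.
But $q-r=2q-e$ is not constant on $\Gamma$, which contradicts Lemma \ref{lem:basic}(3).
\end{proof}

\begin{remark}
For $\mu=1/3$, the class $-\tau=\frac{\mu^2}{5}\theta^6$ in the proof of Proposition \ref{prop:sym} equals $16\,\theta^6/6!$.
This is the class of the singular locus of a general Prym theta divisor \cite{deconcini-pragacz}.
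\end{remark}

\section{Theta duals and dominations by products}

A rational map from a product of smooth projective varieties to an abelian variety is a sum of morphisms from the factors; see \cite[Sec.\ 6.1]{schreieder}.
Also, every subvariety of a simple abelian variety is geometrically non-degenerate \cite{ran}.

\begin{proof}[Proof of Corollary \ref{cor:prym}]
By these two facts, each of (2), (3) and (4) is equivalent to the existence of a curve $C$ and a $(g-3)$-dimensional subvariety $Y$ with $C+Y\subseteq\Theta$.
This implies (1) by Theorem \ref{thm:main}.

Conversely, a point of $\mathcal P_g$ is a specialization of Prym varieties of \'etale double covers of non-hyperelliptic curves.
After a base change, we may take the flat limits of the Abel--Prym curves and of the loci $V^2$, translated so that their sums lie in the theta divisors.
Components of these two limits provide $C$ and $Y$.
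\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DPC}]
A prime divisor $D\subseteq\Theta$ which is DPC is a sum of curves.
Since $A$ is simple, each summand raises the dimension by one, and so
\[
D=C_1+\dots+C_{g-2}.
\]
Theorem \ref{thm:main} applies to $C_i$ and $Y_i=\sum_{j\neq i}C_j$ for every $i$.
In particular, a general point of $D$ determines its summand in each $C_i$.
Hence $C_2\times\dots\times C_{g-2}\to Y_1$ is birational, and $[Y_1]$ is the Pontryagin product of $g-3$ copies of $2\theta^{g-1}/(g-1)!$. That is,
\[
[Y_1]=2^{g-3}(g-3)!\cdot\frac{\theta^3}{3!}.
\]
As $g\geq5$, this contradicts $[Y_1]=2\theta^3/3!$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beauville-debarre}
A.\ Beauville and O.\ Debarre, {\em Sur le probl\`eme de Schottky pour les vari\'et\'es de Prym}, Ann.\ Scuola Norm.\ Sup.\ Pisa \textbf{14} (1987), 613--623.

\bibitem{birkenhake-lange}
C.\ Birkenhake and H.\ Lange, {\em Complex abelian varieties}, 2nd edition, Springer, 2004.

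\bibitem{clv}
S.\ Casalaina-Martin, M.\ Lahoz and F.\ Viviani, {\em Cohomological support loci for Abel--Prym curves}, Matematiche (Catania) \textbf{63} (2008), 205--222.

\bibitem{debarre1}
O.\ Debarre, {\em The trisecant conjecture for Pryms}, Proc.\ Sympos.\ Pure Math.\ \textbf{49}, Part 1 (1989), 621--626.

\bibitem{debarre2}
O.\ Debarre, {\em Vari\'et\'es de Prym et ensembles d'Andreotti et Mayer}, Duke Math.\ J.\ \textbf{60} (1990), 599--630.

\bibitem{deconcini-pragacz}
C.\ De Concini and P.\ Pragacz, {\em On the class of Brill--Noether loci for Prym varieties}, Math.\ Ann.\ \textbf{302} (1995), 687--697.

\bibitem{fay}
J.\ Fay, {\em On the even-order vanishing of Jacobian theta functions}, Duke Math.\ J.\ \textbf{51} (1984), 109--132.

\bibitem{fulton}
W.\ Fulton, {\em Intersection theory}, 2nd edition, Springer, 1998.

\bibitem{goresky-macpherson}
M.\ Goresky and R.\ MacPherson, {\em Stratified Morse theory}, Springer, 1988.

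\bibitem{grushevsky-krichever}
S.\ Grushevsky and I.\ Krichever, {\em Integrable discrete Schr\"odinger equations and a characterization of Prym varieties by a pair of quadrisecants}, Duke Math.\ J.\ \textbf{152} (2010), 317--371; numbering as in arXiv:0705.2829.

\bibitem{grushevsky-shatsila}
S.\ Grushevsky and A.\ Shatsila, {\em The $\Gamma_{00}$ conjecture and hyperelliptic Jacobians}, arXiv:2612.06158.

\bibitem{kmps}
T.\ Kr\"amer, F.\ Meng, M.\ Popa and S.\ Schreieder, {\em The generic vanishing conjecture and singularities of theta divisors}, arXiv:2611.24361.

\bibitem{lahoz-naranjo}
M.\ Lahoz and J.\ C.\ Naranjo, {\em Theta-duality on Prym varieties and a Torelli Theorem}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{365} (2013), 5051--5069.

\bibitem{pareschi-popa}
G.\ Pareschi and M.\ Popa, {\em Generic vanishing and minimal cohomology classes on abelian varieties}, Math.\ Ann.\ \textbf{340} (2008), 209--222.

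\bibitem{ran}
Z.\ Ran, {\em On subvarieties of abelian varieties}, Invent.\ Math.\ \textbf{62} (1981), 459--479.

\bibitem{schreieder}
S.\ Schreieder, {\em Theta divisors with curve summands and the Schottky problem}, Math.\ Ann.\ \textbf{365} (2016), 1017--1039.

\bibitem{welters1}
G.\ E.\ Welters, {\em A characterization of non-hyperelliptic Jacobi varieties}, Invent.\ Math.\ \textbf{74} (1983), 437--440.

\bibitem{welters2}
G.\ E.\ Welters, {\em A theorem of Gieseker--Petri type for Prym varieties}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{18} (1985), 671--683.

\bibitem{welters3}
G.\ E.\ Welters, {\em Curves of twice the minimal class on principally polarized abelian varieties}, Indag.\ Math.\ \textbf{49} (1987), 87--109.

\end{thebibliography}
\end{document}
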